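# A short proof of the Déserti–Cerveau classification of Lie group actions on $\mathbf P^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Déserti and Cerveau proved that if a connected complex Lie group acts on $\mathbf P^3$ with two-dimensional generic orbits, then it has an invariant in one of seventeen explicit families. We give a short, self-contained proof that classifies neither foliations of low degree nor two-dimensional matrix algebras. Fourteen of the seventeen families come from a single linear differential equation.

## 1. The theorem

An *invariant* of an action on $\mathbf P^3=\mathbf P^3(\mathbb C)$ is a nonconstant, possibly multivalued function that is holomorphic off an algebraic surface and is killed by the vector fields of the action. A nonzero complex power of an invariant is again an invariant.

The following is the first theorem of the introduction of [DC].

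**Theorem (Déserti–Cerveau).** *Let a connected complex Lie group act holomorphically on $\mathbf P^3$. Then one of the following holds.*

- *(i) The action is trivial.*
- *(ii) There is a dense orbit.*
- *(iii) The generic orbit has dimension $2$, and in suitable homogeneous coordinates the action has an invariant in the list below.*
- *(iv) The generic orbit has dimension $1$, and the associated foliation is that of a linear vector field.*

In the list, $\kappa,\lambda_i\in\mathbb C$ with $\sum\lambda_i=0$, and $Q$ is a quadratic form.

$$
\begin{array}{rl@{\qquad}rl}
(1)& z_0^{\lambda_0}z_1^{\lambda_1}z_2^{\lambda_2}
&(10)& \dfrac{z_2}{z_3}\exp\dfrac{z_0z_3-z_1z_2}{z_3^2}\\[3mm]
(2)& z_0^{\lambda_0}z_1^{\lambda_1}z_2^{\lambda_2}z_3^{\lambda_3}
&(11)& \dfrac{z_0z_3-z_1z_2}{z_3^2}\exp\dfrac{z_2}{z_3}\\[3mm]
(3)& \dfrac{z_0}{z_1}
&(12)& \dfrac{Q}{z_0^2}\\[3mm]
(4)& \dfrac{z_1}{z_3}\exp\dfrac{z_0z_3+z_1z_2}{z_1z_3}
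&(13)& \dfrac{z_0z_3^2+z_1z_2z_3+z_2^3}{z_3^3}\\[3mm]
(5)& \dfrac{z_0}{z_3}\exp\dfrac{z_2^2-z_1z_3}{z_3^2}
&(14)& \dfrac{z_0^2z_3^{2\kappa-2}}{(z_1z_3-z_2^2)^\kappa}\\[3mm]
(6)& \dfrac{z_0}{z_3}\exp\dfrac{z_2^2-z_1z_3}{z_0z_3}
&(15)& \dfrac{z_0z_3+z_1z_2}{z_1z_3}\\[3mm]
(7)& \dfrac{z_1z_3^{\kappa-1}}{z_0^\kappa}\exp\dfrac{z_2}{z_3}
&(16)& \dfrac{(z_0z_3-z_1z_2)^\kappa}{z_2^{\kappa+1}z_3^{\kappa-1}},\ \ \kappa\ne\pm1\\[3mm]
(8)& \dfrac{z_0}{z_1}\exp\dfrac{z_2}{z_1}
&(17)& \dfrac{(z_0z_3^2-z_1z_2z_3+z_2^3/3)^2}{(z_1z_3-z_2^2/2)^3}\\[3mm]
(9)& \dfrac{z_3^2}{z_1z_3-z_2^2}\exp\dfrac{z_0}{z_3}&&
\end{array}
$$

### Previous work

The only proof of this statement that I know is the original one [DC, Chapters 1, 3 and 4]. It first shows that the foliation by orbits has degree at most two, and then treats each degree separately. In degree one it relies on the classification of all degree-one foliations, quoted from Jouanolou [J]. In degree two it finds normal forms for pairs of $4\times4$ matrices and integrates them one at a time. There are five abelian cases, whose derivation is not printed, and eight non-abelian cases.

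The closely related problem of classifying individual projectively homogeneous surfaces was treated in [NS, DSV] and in [DDKR]. The last paper uses a complete classification of two-dimensional subalgebras of $\mathfrak{sl}_4$. Cerveau and Lins Neto [CL] determined the irreducible components of the space of degree-two foliations. Their result does not list the members that come from group actions.

### What is new

The statement is that of [DC]. The contribution is the proof, which rests on two simplifications.

1. Lemma 1 passes directly from an arbitrary group to two vector fields. The degree of the foliation never appears, so the degree bound and Jouanolou's classification are not needed.
2. When one of the two fields is nilpotent, we do not put the pair in normal form. We only compute how the second field acts on two first integrals of the first. Except for one Jordan type, the result is always the same linear equation, whether or not the fields commute. Lemma 2 solves that equation once.

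Several ingredients are borrowed. Straightening a nilpotent field by a polynomial change of variables is used in [DC]. Quotients by additive actions are used for related problems in [LPT, CM]. The construction of a two-dimensional subalgebra in Lemma 1 goes back to Lie, and the removal of nonresonant terms in Lemma 2 is the simplest case of the Poincaré–Dulac method. No result from these sources is assumed below.

## 2. Reduction to two vector fields

Let $V$ be the space of linear forms on $\mathbb C^4$. We identify a linear vector field with the endomorphism of $V$ that it induces as a derivation. The Euler field $R$ is then the identity, and the holomorphic vector fields on $\mathbf P^3$ form the Lie algebra $\mathfrak{gl}(V)/\mathbb CR\cong\mathfrak{sl}(V)$. Let $\mathfrak g\subset\mathfrak{sl}(V)$ be the algebra of vector fields of the action.

If the generic orbit has dimension $0$, then $\mathfrak g=0$ and (i) holds. If it has dimension $1$, any nonzero element of $\mathfrak g$ defines the foliation, and (iv) holds. If it has dimension $3$, the open orbits partition a nonempty Zariski open set. This set is connected, so it is a single orbit and (ii) holds.

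From now on the generic orbit has dimension $2$. Let $D$ be the span of $R$ and $\mathfrak g$ over the field of rational functions on $\mathbb C^4$. It has dimension $3$ and is closed under brackets. **It suffices to find a nonconstant function in the list that is killed by two fields which, together with $R$, form a basis of $D$.**

**Lemma 1.** *One of the following holds.*

- **(A)** *$D$ contains a nonzero constant vector field.*
- **(B)** *$D$ has a basis $R,X,Y$, where $X,Y\in\mathfrak{sl}(V)$ commute and $\mathbb CX+\mathbb CY$ contains no nonzero nilpotent element.*
- **(C)** *$D$ has a basis $R,N,X$ of linear fields, where $N$ is nilpotent of rank at least $2$ and $[N,X]=cN$ with $c\in\{0,1\}$.*

*Proof.* Suppose (A) fails. A linear field of rank one is a linear form times a constant field, so $D$ contains no linear field of rank one.

Take any nonzero $X\in\mathfrak g$. Every $X-\lambda R$ has rank at least $2$. The zeros of $X$ on $\mathbf P^3$ are its projectivized eigenspaces in $\mathbb C^4$, so they form a finite union of points and lines.

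Let $Y\in\mathfrak g$ represent an eigenvector of $\operatorname{ad}X$ on the nonzero space $\mathfrak g/\mathbb CX$. Then $\mathfrak h=\mathbb CX+\mathbb CY$ is a two-dimensional subalgebra. Suppose that $Y=fX$ on $\mathbf P^3$ for a rational function $f$. Then $f$ is regular wherever $X\ne0$, so it has no polar surface and is constant. This contradicts the choice of $Y$. Hence $R$ and any basis of $\mathfrak h$ form a basis of $D$.

If $\mathfrak h$ is abelian, we get (B), or (C) with $c=0$. Otherwise $\mathfrak h$ has a basis $N,X'$ with $[N,X']=N$. Then $N$ maps the generalized $\lambda$-eigenspace of $X'$ into the generalized $(\lambda-1)$-eigenspace. So $N$ is nilpotent, and we get (C) with $c=1$. ∎

## 3. One linear equation

We use homogeneous coordinates $x,y,z,t$ and write functions in the chart $t=1$. A linear field with $Xt=0$ restricts to this chart and maps affine functions to affine functions.

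Call a pair of functions $(x,q)$ *standard* if $x$ can be completed to affine coordinates $(x,y,z)$ in which $q$ has one of the following forms. Each form comes with an integer $d$.

$$
\text{I: } q=z,\ d=1;\qquad \text{II: } q=z-y^2,\ d=1;\qquad \text{III: } q=z-xy,\ d=2.
$$

A standard pair remains standard, of the same type, under the substitutions

$$
x\mapsto\alpha x+\beta,\qquad q\mapsto\gamma q+r(x)\qquad(\alpha\gamma\neq0,\ \deg r\le d).\tag{S}
$$

Indeed, $\gamma$ is absorbed by rescaling $y$ and $z$, and the affine part of $r$ is absorbed in $z$. This settles types I and II. For type III we also use

$$
q+\varepsilon x^2=z-x(y-\varepsilon x),\qquad q=(z+\beta y/\alpha)-(\alpha x+\beta)(y/\alpha).
$$

**Lemma 2.** *Let $(x,q)$ be a standard pair, and let $X$ be a vector field with*

$$
Xx=ax+b,\qquad Xq=\mu q+p(x),
$$

*where $a,b,\mu\in\mathbb C$ and $p$ is a polynomial of degree at most $d$. Then $X$ kills a nonconstant function of $(x,q)$ which, in suitable homogeneous coordinates, is in the list.*

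*Proof.* If $a=b=0$, take $x$, which is (3). Otherwise we rescale $X$ and apply (S). Replacing $q$ by $q+r(x)$ replaces $p$ by $p+(X-\mu)r$.

- Suppose $a\neq0$. Normalize so that $Xx=x$. Since $(X-\mu)x^j=(j-\mu)x^j$, we can remove every term of $p$ except one of degree $\mu$. If nothing remains, $X$ kills $q/x^\mu$. Otherwise $\mu\in\{0,\dots,d\}$, and we rescale $q$ so that $p=-x^\mu$. Then $X$ kills $x\exp(q/x^\mu)$.
- Suppose $a=0$ and $\mu\ne0$. Normalize so that $\mu=1$ and $Xx=1$. The operator $X-1$ is invertible on polynomials in $x$ of degree at most $d$, so we can make $p=0$. Then $X$ kills $qe^{-x}$.
- Suppose $a=\mu=0$. Normalize so that $Xx=1$. Then $X$ kills $q-\int p\,dx$. By (S), this is a nonzero constant multiple of $q=q/x^0$ or of $q+x^{d+1}$.

The table locates these functions in the list. An entry $(n)\,[\,\cdot,\cdot,\cdot,\cdot\,]$ means that substituting the four linear forms for $z_0,z_1,z_2,z_3$ in $(n)$ gives a nonzero power of the function on the left.

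| | I: $q=z$ | II: $q=z-y^2$ | III: $q=z-xy$ |
|---|---|---|---|
| $q/x^\mu$ | (1) $[z,x,t,y]$ | (14) $[x,z,y,t]$, $\kappa=\frac2\mu$ | (16) $[z,y,x,t]$, $\kappa=\frac1{\mu-1}$ |
| $xe^{q}$ | (8) $[x,t,z,y]$ | (5) $[x,-z,iy,t]$ | (10) $[z,y,x,t]$ |
| $xe^{q/x}$ | (8) $[t,x,-z,y]$ | (6) $[x,-z,iy,t]$ | (4) $[z,x,-y,t]$ |
| $xe^{q/x^2}$ | does not occur | does not occur | (10) $[y,z,t,x]$ |
| $qe^{-x}$ | (8) $[z,t,-x,y]$ | (9) $[x,z,y,t]$ | (11) $[z,-y,-x,t]$ |
| $q+x^{d+1}$ | (12), $z_0=t$ | (12), $z_0=t$ | (13) $[z,-y,x,t]$ |

The first row excludes $\mu=0$ in type II and $\mu=0,1,2$ in type III. For $\mu=0$ the function is (12) with $z_0=t$. In type III it is (15) $[z,x,-y,t]$ for $\mu=1$, and (12) with $z_0=x$ for $\mu=2$. ∎

## 4. Proof of the theorem

We go through the three cases of Lemma 1.

### Case (A)

Let $\partial\in D$ be a nonzero constant field. Choose $Y\in\mathfrak g$ and $P\in\mathbb C^4$ such that $R,\partial,Y$ are independent at $P$. Choose linear coordinates with $\partial=\partial_y$ and $y(P)=0$.

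The field $X=Y-y[\partial_y,Y]$ lies in $D$ and agrees with $Y$ at $P$, so $R,\partial_y,X$ is a basis of $D$. This field is obtained by setting $y=0$ in the coefficients of $Y$. It therefore preserves the span of $x,z,t$.

Triangularize $X$ on that span, and subtract a multiple of $R$ so that $Xt=0$. In the chart $t=1$ we get

$$
Xx=ax+b,\qquad Xz=\mu z+p(x),\qquad \deg p\le1.
$$

Lemma 2, in type I, gives a function in the list that is killed by $X$. It depends only on $x$ and $z$, so it is also killed by $\partial_y$.

### Case (B)

Decompose $V$ into joint generalized eigenspaces for $\mathfrak h=\mathbb CX+\mathbb CY$. The weights span the two-dimensional space $\mathfrak h^*$, because an element killed by all of them is nilpotent. They also satisfy a nontrivial linear relation, because $\mathfrak h$ is traceless. So there are at least three distinct weights, and their multiplicities are $(1,1,1,1)$ or $(1,1,2)$.

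We can therefore choose coordinates in which $x,y,t$ are joint eigenvectors, and $z$ either is a joint eigenvector or lies in the generalized eigenspace containing $t$. Put $\zeta=\log(z/t)$ in the first case and $\zeta=z/t$ in the second.

Both $X$ and $Y$ send each of the three functions $\log(x/t)$, $\log(y/t)$, $\zeta$ to a constant. Hence both kill some nontrivial linear combination of them. Exponentiating gives an invariant

$$
x^\alpha y^\beta z^\gamma\qquad\text{or}\qquad x^\alpha y^\beta e^{\gamma z}.
$$

The first is (2). The second is (1) if $\gamma=0$. If $\alpha=\beta=0$, then $z$ is an invariant, and this is (3). In the remaining case we may assume $\beta\ne0$. Taking a power and rescaling $z$ gives $yx^{-\kappa}e^z$, which is (7).

### Case (C)

Let $N^m$ be the last nonzero power of $N$. Since $XN=N(X-c)$ on $V$, the field $X$ preserves $N^mV$. Choose an eigenvector $t\in N^mV$ of $X$, and subtract a multiple of $R$ from $X$ so that $Xt=0$.

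The form $t$ ends a Jordan chain of $N$ of maximal length, and such a chain extends to a Jordan basis. As $N$ has rank at least $2$, its Jordan type is $(3,1)$, $(2,2)$ or $(4)$. In the chart $t=1$ we may thus take, respectively,

$$
N=\partial_y+2y\,\partial_z,\qquad N=\partial_y+x\,\partial_z,\qquad N=\partial_y+y\,\partial_x+x\,\partial_z .
$$

We will use the relation $[N,X]=cN$ in the form

$$
N(Xf)=X(Nf)+c\,Nf.\tag{$*$}
$$

**Jordan types $(3,1)$ and $(2,2)$.** Put $q=z-y^2$ and $q=z-xy$, respectively. Then $(x,q)$ is standard of type II or III, and $Nx=Nq=0$.

The affine functions killed by $N$ are the affine functions of $x$. By $(*)$ we have $N(Xx)=0$ and $N(Xy)=c$. Hence

$$
Xx=ax+b,\qquad Xy=cy+a'x+b'.
$$

By $(*)$ we also have $N(Xq)=0$. In the polynomial coordinates $(x,y,q)$ the field $N$ is $\partial_y$, so $Xq$ is a function of $(x,q)$ alone. We may therefore compute it on the plane $y=0$, where $q=z$. There it equals $Xz$ in type II, and $Xz-x(a'x+b')$ in type III. Since $Xz$ is affine, in both cases

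$$
Xq=\mu q+p(x),\qquad \deg p\le d.
$$

Lemma 2 gives a function of $(x,q)$ in the list. It is killed by $X$ and by $N$.

**Jordan type $(4)$.** Now $N$ kills

$$
u=x-\tfrac12y^2,\qquad v=z-xy+\tfrac13y^3,
$$

and the only affine functions it kills are the constants. By $(*)$, the function $Xy-cy$ is constant. Subtracting a multiple of $N$ from $X$, we may assume $Xy=cy$. Applying $(*)$ to $x$ and then to $z$ gives

$$
Xx=2cx+a,\qquad Xz=3cz+ay+b
$$

for some constants $a,b$. It follows that

$$
Xu=2cu+a,\qquad Xv=3cv+b.
$$

If $c=1$, then $(v+b/3)^2/(u+a/2)^3$ is an invariant. In the chart $z_3=1$ it is (17), with

$$
z_0=z+\tfrac a2y+\tfrac b3,\qquad z_1=x+\tfrac a2,\qquad z_2=y.
$$

If $c=a=0$, then $u$ is an invariant, and it is (12).

If $c=0$ and $a\ne0$, put $\lambda=b/a$. Then

$$
3(v-\lambda u)=3(z-\lambda x)+3\bigl(\tfrac\lambda2y-x\bigr)y+y^3
$$

is an invariant. It is (13), with $z_0=3(z-\lambda x)$, $z_1=3(\tfrac\lambda2y-x)$ and $z_2=y$.

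This completes the proof of the theorem. ∎

**Remark.** The degree-two classification in [DC, Chapter 4] follows at once. For $F$ in family (1), (3), (8) or (12), clearing denominators in $dF/F$ gives a one-form with coefficients of degree at most two. The foliation then has degree at most one. An orbit foliation of degree two therefore has an invariant in one of the other thirteen families, and these are the families listed there.
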